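\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ax}{\mathcal{A}}
\newcommand{\rx}{\mathcal{R}}
\newcommand{\sx}{\mathcal{S}}
\newcommand{\nx}{\mathcal{N}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ev}{{\textstyle\bigwedge^{\mathrm{ev}}}}
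\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimal matrix sizes for noncommutative tori]{Optimal matrix sizes in the Gromov--Hausdorff approximation of noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants depending only on $d$, the least $N$ for which $M_N$ approximates a given noncommutative $d$-torus within $\eps$ in the strong Gromov--Hausdorff propinquity. The answer is an explicit Diophantine count. Above a constant multiple of this threshold, the possible sizes are characterized by an integrality condition on a Chern character. In particular, every noncommutative torus, of odd or even dimension, is within $O(N^{-1/d})$ of $M_N$ for every $N$, and this uniform rate is optimal. The approximating Lip-norms come from a carr\'e du champ, while the lower bounds hold for all Lip-norms.
\end{abstract}

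\maketitle
\tableofcontents

\section{Introduction}

Noncommutative tori become limits of matrix algebras once both are viewed as quantum metric spaces in the sense of Rieffel \cite{Ri04}. The purpose of this paper is to find out how large the matrices have to be for a prescribed accuracy, and which sizes can be used.

Let $\Theta=(\theta_{ij})$ be a real skew symmetric $d\times d$ matrix. The noncommutative torus $\ax_\Theta$ is the universal C$^*$-algebra generated by unitaries $u_k$, $k\in\zz^d$, with
\[
u_ku_l=e^{\pi\ii\ip{k}{\Theta l}}u_{k+l}.
\]
Their linear span is denoted by $\ax_\Theta^\infty$. The heat semigroup $u_k\mapsto e^{-t|k|^2}u_k$ has carr\'e du champ $\Gamma(x)=\sum_j(\partial_jx)^*(\partial_jx)$, where $\partial_ju_k=\ii k_ju_k$. It defines the matrix Lip-norm
\begin{equation}\label{lip}
L(x)=\max\{\|\Gamma(x)\|^{1/2},\|\Gamma(x^*)\|^{1/2}\},\qquad x\in M_m(\ax_\Theta^\infty),\ m\ge1 .
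\end{equation}
Let $L'$ be a family of seminorms on the spaces $M_m(M_N)$. We call $(M_N,L')$ an \emph{$\eps$-approximation} of $\ax_\Theta$ if there are faithful unital representations $\pi$ of $\ax_\Theta$ and $\rho$ of $M_N$ on one Hilbert space such that, for every $m$,
\begin{enumerate}
\item[I)] each $x\in M_m(\ax_\Theta^\infty)$ with $L(x)\le1$ satisfies $\|\pi(x)-\rho(y)\|\le\eps$ for some $y$ with $L'(y)\le1$;
\item[II)] each $y\in M_m(M_N)$ with $L'(y)\le1$ satisfies $\|\pi(x)-\rho(y)\|\le\eps$ for some $x$ with $L(x)\le1$.
\end{enumerate}
Let $\delta_N(\Theta)$ be the infimum of such $\eps$ over all $L'$. Conditions I) and II) define the strong Gromov--Hausdorff propinquity of Junge, Rezvani and Zeng. For Leibniz Lip-norms they bound Latr\'emoli\`ere's propinquity \cite{La16} by $\eps$; see \cite[Lemma 8.1]{JRZ}. The following result is our starting point.

\begin{theorem}[{\cite[Theorems 1.4 and 8.6]{JRZ}}]
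If $d$ is even, then $\delta_N(\Theta)\to0$ along some sequence of sizes $N$, with Lip-norms given by the carr\'e du champ of symmetric Markov semigroups.
\end{theorem}

Finite dimensional approximation in Rieffel's distance goes back to Latr\'emoli\`ere \cite{La05}, who also reached odd dimensions with full matrix algebras by a collapsing argument. Stronger distances were treated by Kerr and Li \cite{KL} and in \cite{La13}, and spectral triples more recently in \cite{La21,La26}. These are convergence theorems for particular models. To our knowledge the best approximation of a given size has not been determined before. It turns out to depend on the arithmetic of $\Theta$, through the quantities
\begin{align*}
Z_\Theta(\eps)&=\#\{(k,m)\in\zz^d\times\zz^d:\ |k|\le1/\eps,\ |\Theta k-m|\le\eps\},\\
n_\Theta(\eps)&=\eps^{-d/2}\,Z_\Theta(\eps)^{1/2}.
\end{align*}
Throughout, the constants in $\lesssim$ and $\asymp$ depend only on $d$.

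\begin{theorem}\label{least}
For every $d\ge1$, every $\Theta$ and $0<\eps\le1$,
\[
N_\Theta(\eps):=\min\{N:\delta_N(\Theta)\le\eps\}\ \asymp\ n_\Theta(\eps).
\]
The upper bound is attained by the Lip-norm of the carr\'e du champ of a symmetric Markov semigroup on $M_N$.
\end{theorem}

The formula can be read as follows. At resolution $\eps$ one sees about $\eps^{-d}$ of the unitaries $u_k$, and about $Z=Z_\Theta(\eps)$ of them look central. An algebra $\cz^Z\otimes M_r$ of dimension $\eps^{-d}$ needs $Zr=n_\Theta(\eps)$ dimensions to act faithfully.

Not every larger size can be used. Let $x_1,\dots,x_d$ be the standard generators of the exterior algebra $\ext\rz^d$, and put $\omega_\Theta=\sum_{i<j}\theta_{ij}\,x_i\wedge x_j$. We write $c_p$ for the part of degree $p$ of $c\in\ext\rz^d$. An integer $N\ge1$ is \emph{$\eps$-admissible} for $\Theta$ if there is an even integral form $c\in\ev\zz^d$ with
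\begin{equation}\label{adm}
c_0=N,\qquad \big|(e^{-\omega_\Theta}\wedge c)_{2j}\big|\le N\eps^{2j}\quad(j\ge1).
\end{equation}

\begin{theorem}\label{all}
There is $C=C(d)$ such that for every $\Theta$, $N\ge1$ and $0<\eps\le1$ the following hold.
\begin{enumerate}
\item[(i)] If $\delta_N(\Theta)<\eps/C$, then $N$ is $\eps$-admissible and $N\ge n_\Theta(\eps)/C$.
\item[(ii)] If $N$ is $\eps$-admissible and $N\ge Cn_\Theta(\eps)$, then $\delta_N(\Theta)\le C\eps$. This bound is attained by the Lip-norm of the carr\'e du champ of a unital completely positive semigroup on $M_N$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{rates}
\begin{enumerate}
\item[(a)] For all $d$, $\Theta$ and $N$ we have $N^{-2/d}\lesssim\delta_N(\Theta)\lesssim N^{-1/d}$. Moreover $\delta_N(0)\asymp N^{-1/d}$.
\item[(b)] If $d\ge2$, then for almost every $\Theta$ and all sufficiently small $\eps$,
\[
\eps^{-d/2}\lesssim N_\Theta(\eps)\lesssim\eps^{-d/2}\log^2(1/\eps).
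\]
\item[(c)] If $d=2$ and $\theta=\theta_{12}$, then for every $N$,
\[
\delta_N(\Theta)^2\asymp\min_{p\in\zz}\Big(\Big|\theta-\frac pN\Big|+\frac{\gcd(p,N)}{N^2}\Big).
\]
\end{enumerate}
\end{cor}

Thus both exponents in (a) are optimal for $d\ge2$. For $d\ge3$, Theorem \ref{all} does not decide the individual admissible sizes within a bounded factor of $n_\Theta(\eps)$. Its two necessary conditions are in fact not sufficient there: Proposition \ref{window} exhibits a further obstruction for $d=4$. Our lower bounds use only condition I) with $m=1$. We do not claim them for Latr\'emoli\`ere's propinquity, which allows more general bridges.

Several ingredients have a history. The square root dependence on $\Theta$ is due to Haagerup and R\o rdam \cite{HR}, and to Gao \cite{Gao} in higher dimensions. We use the dilation approach to it of Gerhold and Shalit \cite{GS} and of Gerhold, Pandey, Shalit and Solel \cite{GPSS}. The topological obstruction belongs to the theory of almost flat bundles \cite{CGM,CD}, and for $d=2$ it is a quantitative form of the Exel--Loring invariant \cite{EL}. Dadarlat and Glebe \cite{DG} use sums of projective representations to realize Chern classes. Here we need such sums with a prescribed rank of optimal order. The lattice and the spinors that provide them are familiar from the Morita theory of noncommutative tori \cite{RS}.

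Section \ref{s:pre} fixes notation, and Section \ref{s:est} contains the analytic estimates. In Section \ref{s:model} we turn representations of nearby rational tori into approximations of $\ax_\Theta$. The two lower bounds are proved in Section \ref{s:low}, and the matching rational tori are found in Section \ref{s:lat}. Section \ref{s:app} completes the proofs.

\section{Gradient forms and rational tori}\label{s:pre}

We write $|x|^2=x^*x$ and abbreviate unital completely positive to ucp. Linear maps act on matrices entrywise, and estimates involving gradient forms are meant at every matrix level. The canonical trace of $\ax_\Theta$ is $\tau$. For a ucp map $S$ put $\Var_S(x)=S(|x|^2)-|Sx|^2$. This is positive by the Kadison--Schwarz inequality, and
\begin{equation}\label{chain}
\Var_{SR}(x)=S(\Var_R(x))+\Var_S(Rx).
\end{equation}

Let $T$ be a completely positive map on a finite dimensional C$^*$-algebra. The Lindblad operator $Ay=T(1)y+yT(1)-2T(y)$ generates a ucp semigroup $e^{-tA}$. Its carr\'e du champ $\frac12[A(y^*)y+y^*A(y)-A(y^*y)]$ is
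\[
\Gamma_T(y)=T(y^*y)-T(y)^*y-y^*T(y)+y^*T(1)y .
\]
We define $L_T$ from $\Gamma_T$ as in \eqref{lip}. If $T=V^*\sigma(\cdot)V$ is a Stinespring dilation, then $\Gamma_T(y)=|\sigma(y)V-Vy|^2$. Hence $\Gamma_T\ge0$, the seminorm $L_T$ is Leibniz, and
\begin{equation}\label{jump}
\|T(y)-T(1)y\|\le\|T(1)\|^{1/2}L_T(y).
\end{equation}
If $T(1)$ is a scalar and $T$ is symmetric for the trace, then $e^{-tA}$ is a symmetric Markov semigroup.

The number $Z_\Theta(\eps)$ counts the points of the lattice
\begin{equation}\label{lattice}
\Xi_{\Theta,\eps}=\{(\eps k,\ \eps^{-1}(m-\Theta k)):k,m\in\zz^d\}\subset\rz^d\oplus\rz^d
\end{equation}
in the product of the two unit balls. By taking differences, one sees that any ball of radius $t/2$ contains at most as many lattice points as the ball of radius $t$ about $0$. By covering, the count therefore changes by a bounded factor if the radii are multiplied by a fixed constant. In particular, for fixed $K$,
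\begin{equation}\label{doubling}
n_{\Theta'}(\eps')\asymp n_\Theta(\eps)\qquad\text{if }K^{-1}\le\eps'/\eps\le K\text{ and }\|\Theta'-\Theta\|\le K\eps^2,
\end{equation}
with constants that also depend on $K$.

For a rational matrix $\Theta$ put $\Lambda(\Theta)=\{k\in\zz^d:\Theta k\in\zz^d\}$ and $r(\Theta)=[\zz^d:\Lambda(\Theta)]^{1/2}$.

\begin{lemma}\label{normal}
If $\Theta$ is rational, then $r(\Theta)$ is an integer, $\ax_\Theta$ has a unital representation of dimension $r(\Theta)$, and $r(\Theta)e^{\omega_\Theta}$ is a primitive vector of $\ext\zz^d$.
\end{lemma}

\begin{proof}
By the skew normal form over $\zz$, we may change basis so that $\omega_\Theta=\sum_a(p_a/q_a)\,x_{2a-1}\wedge x_{2a}$ with reduced fractions. Then $r(\Theta)=\prod q_a$, and a tensor product of clock and shift matrices gives the representation. Finally $r(\Theta)e^{\omega_\Theta}=\prod_a(q_a+p_a\,x_{2a-1}\wedge x_{2a})$ is a tensor product of primitive vectors.
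\end{proof}

\section{Analytic estimates}\label{s:est}

Fix $\eps>0$. Let $\alpha_t(u_k)=e^{\ii\ip kt}u_k$ for $t\in\rz^d$, and let $P_\mu=\int\alpha_t\,\mu(t)\dd t$ for a probability density $\mu$. We call $P_\mu$ an \emph{$\eps$-average} if $\int|t|^2\mu\lesssim\eps^2$. A product of boundedly many $\eps$-averages is again one. Since $\|\alpha_tx-x\|\le|t|\|\Gamma(x)\|^{1/2}$, every $\eps$-average $P$ satisfies
\begin{equation}\label{avg}
\|Px-x\|\lesssim\eps\|\Gamma(x)\|^{1/2},\qquad\|\Var_P(x)\|\lesssim\eps^2\|\Gamma(x)\|.
\end{equation}

Choose once and for all a real radial Schwartz function $h$ with $\int h^2=1$ whose Fourier transform is supported in the ball of radius $1/8$. Put
\[
w(t)=\eps^{-d}h(t/\eps)^2,\qquad v=\int t_1^2\,w\asymp\eps^2,\qquad
\Gamma^w(x)=\frac1v\int|\alpha_tx-x|^2w(t)\dd t .
\]
Then $\hat w(k)=\int e^{\ii\ip kt}w(t)\dd t$ vanishes for $|k|\ge1/(4\eps)$. If a ucp map $S$ between two noncommutative tori commutes with $\alpha$, the Kadison--Schwarz inequality gives
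\begin{equation}\label{ks}
\Gamma(Sx)\le S(\Gamma(x)),\qquad\Gamma^w(Sx)\le S(\Gamma^w(x)).
\end{equation}

The maps in the next lemma are the vacuum compressions of the Weyl dilations in \cite{GS,GPSS}. The estimate is a form of the Gaussian Poincar\'e inequality.

\begin{lemma}\label{gauss}
Let $\|\Theta'-\Theta\|\le\eps^2$. Then $G(u_k)=e^{-\pi\eps^2|k|^2/2}u'_k$ defines a ucp map $G:\ax_\Theta\to\ax_{\Theta'}$ with $\Var_G(x)\le2\pi\eps^2G(\Gamma(x))$. If $G'$ is the analogous map in the other direction, then $G'G$ and $GG'$ are $\eps$-averages.
\end{lemma}

\begin{proof}
Let $H(k,l)=\pi\eps^2\ip kl+\pi\ii\ip{k}{(\Theta'-\Theta)l}$. In the order of positive definite kernels, $0\le H\le2\pi\eps^2\ip kl$. For $x=\sum y_k$ with $y_k=a_k\otimes u_k$, the commutation relations give
\[
G(x^*x)=\sum_{k,l}e^{H(k,l)}G(y_k)^*G(y_l).
\]
This is positive by the Schur product theorem. The Stinespring construction and universality show that $G$ extends to a ucp map. Comparing power series, we get the kernel inequalities $e^H-1\le He^H\le2\pi\eps^2\ip kl e^H$. They prove the variance bound, because $\Gamma(x)=\sum\ip kl y_k^*y_l$. Finally, $G'G$ and $GG'$ are Gaussian averages.
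\end{proof}

Conditions I) and II) leave no room for a constant factor between the Lip-norms. For this reason we need the following comparison with constant exactly one.

\begin{lemma}\label{compare}
There are $\eps$-averages $P_\chi$ and $P_\nu$ such that, on every noncommutative $d$-torus,
\[
\|\Gamma(P_\chi x)\|\le\|\Gamma^w(x)\|,\qquad\|\Gamma^w(P_\nu x)\|\le\|\Gamma(x)\|.
\]
Moreover, $\|Px-x\|\lesssim\eps\|\Gamma^w(x)\|^{1/2}$ for every $\eps$-average $P$.
\end{lemma}

\begin{proof}
Rescaling the action, we may assume $\eps=1$. As $w$ is radial, the function $\chi(t)=v^{-1}\int_{|t|}^\infty sw(s)\dd s$ satisfies $\nabla\chi=-tw/v$. It decays rapidly, and integration by parts gives $\int\chi=1$ and
\[
\partial_jP_\chi x=\frac1v\int t_j(\alpha_tx-x)w(t)\dd t .
\]
The functions $t_j/\sqrt v$ are orthonormal in $L_2(w)$. Hence
\begin{equation}\label{pyth}
\Gamma^w(x)=\Gamma(P_\chi x)+\frac1v\int|\alpha_tx-x-t\cdot\nabla P_\chi x|^2w(t)\dd t,
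\end{equation}
which proves the first inequality.

Let $\nu(s)$ be the probability density proportional to $(1+|s|/K)^{-d-3}$, where $K\ge1$ is to be chosen. Put $\mu=\chi*\nu$ and $\nu_t(s)=\int_0^1\nu(s-at)\dd a$. We have $|\nu(s-t)/\nu(s)-1|\lesssim K^{-1}(1+|t|)^{d+3}$. Thus $|\mu/\nu-1|\lesssim K^{-1}$, and for large $K$
\[
|\nu_t/\mu-1|\lesssim K^{-1}(1+|t|)^{d+3}.
\]
Let $y=P_\nu x$. Since $\nu_t-\mu$ has integral zero,
\[
\alpha_ty-y-t\cdot\nabla P_\chi y=\sum_jt_j\int(\alpha_s\partial_jx-P_\mu\partial_jx)\Big(\frac{\nu_t(s)}{\mu(s)}-1\Big)\mu(s)\dd s .
\]
By Cauchy--Schwarz, the square modulus of this element is at most a constant times
\[
K^{-2}|t|^2(1+|t|)^{2d+6}\,\big(P_\mu\Gamma(x)-\Gamma(P_\mu x)\big).
\]
So for a large $K=K(d)$ the last term of \eqref{pyth}, applied to $y$, is at most $P_\mu\Gamma(x)-\Gamma(P_\mu x)$. As $P_\chi y=P_\mu x$, we obtain $\Gamma^w(y)\le P_\mu\Gamma(x)$.

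For the last claim let $\|\Gamma^w(x)\|\le1$. Then $\|P_wx-x\|\le\sqrt v$. Also $\partial_jP_wx=-2\int(\alpha_tx-x)h\,\partial_jh\,\dd t$ has bounded norm by Cauchy--Schwarz. Now apply \eqref{avg} to $P_wx$, and use $\|Px-x\|\le2\|P_wx-x\|+\|PP_wx-P_wx\|$.
\end{proof}

The next lemma passes from ucp maps to representations. It adapts the dilation argument of \cite[Section 2]{GPSS} to Lipschitz balls, by means of Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{reps}
Let $\Phi:\ax_\Theta\to M_N$ and $\Psi:M_N\to\ax_\Theta$ be ucp. Suppose that $\Psi\Phi$ is an $\eps$-average and $\|\Var_\Phi(x)\|\lesssim\eps^2L(x)^2$. Then there is a faithful unital representation $\pi$ of $\ax_\Theta$ on $\cz^N\otimes\ell_2$ with $\|\pi(x)-\Phi(x)\otimes1\|\lesssim\eps L(x)$.
\end{lemma}

\begin{proof}
For operator valued linear maps $f,f'$ on $\ax_\Theta^\infty$, write $f\approx f'$ if one unitary $U$ satisfies $\|Uf(x)U^*-f'(x)\|\lesssim\eps L(x)$ for all $x$ at all matrix levels. Write $f^\infty$ for the countable direct sum of copies of $f$. If $\tilde S$ is the minimal Stinespring representation of a ucp map $S$, the two off-diagonal corners of $\tilde S(z)$ have norms $\|\Var_S(z)\|^{1/2}$ and $\|\Var_S(z^*)\|^{1/2}$.

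Let $\pi=(\tilde\Phi\oplus\pi_0)^\infty$, where $\pi_0$ is a faithful representation on a separable space. Deleting corners gives $\pi\approx\Phi^\infty\oplus f$ for some map $f$. The minimal Stinespring representation of $\pi\Psi$ is a unital representation of $M_N$ on a separable infinite dimensional space, so it is equivalent to $\id^\infty$. By \eqref{chain}, $\Var_\Psi(\Phi x)\le\Var_{\Psi\Phi}(x)$. Hence \eqref{avg} gives $\Phi^\infty\approx\pi\Psi\Phi\oplus f'\approx\pi\oplus f'$ for some $f'$. Both $\pi$ and $\Phi^\infty$ are equivalent to their doubles. Therefore
\[
\pi\approx\Phi^\infty\oplus\Phi^\infty\oplus f\approx\Phi^\infty\oplus\pi\approx\pi\oplus f'\oplus\pi\approx\pi\oplus f'\approx\Phi^\infty.\qedhere
\]
\end{proof}

\section{Approximation by representations of rational tori}\label{s:model}

The next proposition reduces all our upper bounds to arithmetic. One block of the matrix resolves the torus at scale $\eps$, and the remaining blocks only serve to adjust the size.

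\begin{prop}\label{model}
Let $\eps>0$ and $J\ge0$, and let $\Theta_0,\dots,\Theta_J$ be rational with $\|\Theta_j-\Theta\|\le\eps^2$. Let $\Lambda\subset\Lambda(\Theta_0)$ be a subgroup of finite index $g$ whose nonzero vectors have length at least $1/\eps$. Put
\[
N=g\,r(\Theta_0)+r(\Theta_1)+\dots+r(\Theta_J).
\]
Then there is a completely positive map $T$ on $M_N$ such that $L_T$ vanishes on $M_N$ only at the scalars and $(M_N,L_T)$ is a $C\eps$-approximation of $\ax_\Theta$, where $C=C(d)$. If $J=0$, the semigroup of $T$ is a symmetric Markov semigroup.
\end{prop}

\begin{proof}
\emph{Step 1: a fuzzy torus.} The unitaries $u_\lambda$, $\lambda\in\Lambda$, generate a central subalgebra of $\ax_{\Theta_0}$. Fix a character of it, and let $q:\ax_{\Theta_0}\to B$ be the quotient by the ideal generated by its kernel. Put $U_k=q(u_k)$ and $D=\{t:\ip t\Lambda\subset2\pi\zz\}$. The action of $D$ descends to $B$. Averaging over $D/2\pi\zz^d$ gives a tracial state $\tr$ on $B$, for which the $U_k$, with $k$ running over representatives of $\zz^d/\Lambda$, form an orthonormal basis. The center of $B$ is spanned by the $U_k$ with $k\in\Lambda(\Theta_0)$, so it has dimension $g$. The action of $D$ is ergodic, hence transitive on the minimal central projections. Thus $B$ is a sum of $g$ copies of $M_{r(\Theta_0)}$ of equal weight. We regard it as a unital subalgebra of $M_{N_0}$, $N_0=g\,r(\Theta_0)$, so that $\tr$ is the normalized trace.

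Let $w'(t)=\operatorname{covol}(D)w(t)$ for $t\in D$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{t\in D}w'(t)e^{\ii\ip kt}=\sum_{\lambda\in\Lambda}\hat w(k+\lambda),
\end{equation}
and this equals $\hat w(k)$ for $|k|\le1/(2\eps)$. So $T_0=\sum_Dw'(t)\alpha_t$ is a symmetric ucp map on $B$. Put
\[
\Gamma_B(b)=\Gamma_{T_0/v}(b)=\frac1v\sum_{t\in D}w'(t)|\alpha_tb-b|^2,
\]
and let $L_B$ be the associated seminorm. By \eqref{poisson},
\begin{equation}\label{sample}
\Gamma^w(z)=\frac1v\sum_{t\in D}w'(t)|\alpha_tz-z|^2\qquad\text{if $z$ has frequencies }|k|\le\frac1{4\eps}.
\end{equation}
Define $\iota:B\to\ax^\infty_{\Theta_0}$ by $\iota(b)=\sum_k\hat w(k)\tr(U_k^*b)u_k$. This map is the adjoint of $qP_w$ with respect to the traces, so it is completely positive. It is unital and commutes with $D$. We have $q\iota=T_0$ by \eqref{poisson}, and $\iota q(z)=P_wz$ for $z$ as in \eqref{sample}. From \eqref{sample} and Kadison--Schwarz we get, for such $z$ and all $b$,
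\begin{equation}\label{updown}
\Gamma_B(qz)=q(\Gamma^w(z)),\qquad\Gamma^w(\iota b)\le\iota(\Gamma_B(b)).
\end{equation}

Let $G:\ax_\Theta\to\ax_{\Theta_0}$ and $G'$ be as in Lemma \ref{gauss}, and put
\[
\Phi_0=qGP_wP_\nu:\ax_\Theta\to B,\qquad\Psi_0=G'P_\chi\iota:B\to\ax_\Theta^\infty .
\]
Lemma \ref{compare}, \eqref{ks} and \eqref{updown} give
\begin{equation}\label{contr}
L_B(\Phi_0x)\le L(x),\qquad L(\Psi_0b)\le L_B(b).
\end{equation}
The map $\Psi_0\Phi_0$ is an $\eps$-average, and $\Phi_0\Psi_0=qP\iota$ for an $\eps$-average $P$. The last part of Lemma \ref{compare}, applied to $\iota b$, yields
\begin{equation}\label{back}
\|\Phi_0\Psi_0b-T_0b\|\lesssim\eps L_B(b).
\end{equation}

\emph{Step 2: the full matrix algebra.} For $1\le j\le J$, compose the map $\ax_\Theta\to\ax_{\Theta_j}$ of Lemma \ref{gauss} with a representation of dimension $r(\Theta_j)$. Let $\Phi_1:\ax_\Theta\to M_{N-N_0}$ be the direct sum of these maps. Let $p\in M_N$ be the projection onto $\cz^{N_0}$. Let $E:M_N\to B$ be compression by $p$ followed by the trace preserving conditional expectation. For a small constant $0<\kappa\le1$ define
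\[
\Phi=\Phi_0\oplus\Phi_1,\qquad\Psi=\Psi_0E,\qquad T(y)=\frac1v\big(T_0(Ey)\oplus\kappa\,\Phi_1\Psi(y)\big).
\]
If $J=0$, then $T=T_0E/v$ is symmetric and $T(1)$ is a scalar. In general $\Psi\Phi=\Psi_0\Phi_0$ is an $\eps$-average. Moreover $\|\Var_\Phi(x)\|\lesssim\eps^2L(x)^2$ by \eqref{chain}, \eqref{avg}, \eqref{ks} and Lemma \ref{gauss}. Lemma \ref{reps} therefore applies. Taking $\Phi x$ in I) and $\Psi y$ in II), we see that it remains to prove
\begin{equation}\label{three}
L_T(\Phi x)\le L(x),\qquad L(\Psi y)\le L_T(y),\qquad\|\Phi\Psi y-y\|\lesssim\eps L_T(y).
\end{equation}
The last two inequalities also show that $L_T$ vanishes on $M_N$ only at the scalars.

For the first inequality let $b=\Phi_0x$. A direct calculation gives
\[
\Gamma_T(\Phi x)=\Gamma_B(b)\oplus\frac\kappa v\Big(\Var_{\Phi_1\Psi_0}(b)+|\Phi_1(\Psi_0b-x)|^2\Big).
\]
By \eqref{chain}, $\Var_{\Phi_1\Psi_0}(b)\le\Var_{\Phi_1\Psi_0\Phi_0}(x)$. Since $\Psi_0\Phi_0$ is an $\eps$-average, the bracket has norm $\lesssim\eps^2L(x)^2$. So \eqref{contr} proves the claim if $\kappa=\kappa(d)$ is small.

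For the other two let $b=Ey$. Dropping the positive contribution of the second summand of $T$, we have
\[
v\Gamma_T(y)\ge T_0E(y^*y)-T_0(b)^*y-y^*T_0(b)+y^*py .
\]
Now $E$ is a $B$-bimodule map and $E(y^*y)\ge E(y^*py)\ge b^*b$. Hence $E(\Gamma_T(y))\ge\Gamma_B(b)$, and $L(\Psi y)\le L_B(b)\le L_T(y)$. Finally $T(1)=v^{-1}(p+\kappa(1-p))$, so \eqref{jump} gives
\[
\|(T_0b\oplus\Phi_1\Psi y)-y\|\le\kappa^{-1}\sqrt v\,L_T(y).
\]
Together with \eqref{back}, this completes the proof of \eqref{three}.
\end{proof}

\section{Lower bounds}\label{s:low}

Suppose that $\delta_N(\Theta)<\eta$, and take $\pi,\rho$ from an $\eta$-approximation. Since $L(u_k)=|k|$, the operator $\pi(u_k)$ is within $\eta|k|$ of $\rho(M_N)$. Extend $\rho^{-1}$ to a ucp map on all bounded operators by Arveson's theorem, and compose it with $\pi$. This gives a ucp map $\Phi:\ax_\Theta\to M_N$ with
\begin{equation}\label{close}
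\|\rho\Phi(u_k)-\pi(u_k)\|\le2\eta|k|,\qquad k\in\zz^d .
\end{equation}
Nothing else about the approximation will be used.

\subsection{The Diophantine bound}

\begin{prop}\label{capacity}
If $0<\eps\le1$ and $\delta_N(\Theta)<\eps/(20\sqrt d)$, then $n_\Theta(\eps)\lesssim N$.
\end{prop}

\begin{proof}
Take $\eta=\eps/(20\sqrt d)$. The von Neumann algebra $\rx_\Theta$ generated by $\ax_\Theta$ in $L_2(\tau)$ is injective, because $\zz^d$ is amenable. So $\pi^{-1}$ extends to a ucp map into $\rx_\Theta$. Composing with $\rho$, we get a ucp map $\Psi:M_N\to\rx_\Theta$ for which $\psi(k)=\tau(u_k^*\Psi\Phi(u_k))$ satisfies $|\psi(k)-1|\le2\eta|k|$. Let $\varphi(k)=\prod_j(1-\eps|k_j|)_+$. This function is positive definite, and $|\psi-1|\le1/10$ on its support.

The elements $u_k^{\rm op}\otimes u_k^*$ form a unitary representation of $\zz^d$, so $\sum\varphi(k)u_k^{\rm op}\otimes u_k^*\ge0$. The map $x^{\rm op}\mapsto\Phi(x)^{\mathsf T}$ is ucp, and hence $\sum\varphi(k)\Phi(u_k)^{\mathsf T}\otimes u_k^*\ge0$. The two maps $a\mapsto\Tr(a)1\pm a^{\mathsf T}$ on $M_N$ are completely positive, since their Choi matrices are $1\pm\text{flip}$. Applying them, and then $\Psi$, to the first factor gives
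\[
\pm\sum_k\varphi(k)\,\Psi\Phi(u_k)\otimes u_k^*\ \le\ 1\otimes\sum_k\varphi(k)\Tr(\Phi(u_k))\,u_k^* .
\]
Average this under $\alpha_t\otimes\alpha_t$ over $t\in\rz^d/2\pi\zz^d$. The right side becomes $N$, and we obtain
\[
\|Y\|\le N,\qquad Y=\sum_k\varphi(k)\psi(k)\,u_k\otimes u_k^* .
\]

The unitaries $u_k\otimes u_k^*$ are orthonormal in $L_2(\tau\otimes\tau)$, so $\|Y\|_2^2\lesssim\eps^{-d}$. The coefficient of $u_a\otimes u_a^*$ in $Y^2$ is
\[
\sum_k\varphi(k)\varphi(a-k)\,\psi(k)\psi(a-k)\,e^{2\pi\ii\ip k{\Theta a}} .
\]
Suppose $|a|\le c/\eps$ and $\dist(\Theta a,\zz^d)\le c\eps$, with $c=c(d)$ small. Then the exponential is within $1/10$ of $1$ on the support of $\varphi$. The coefficient thus has real part at least $\frac12\sum_k\varphi(k)\varphi(a-k)\gtrsim\eps^{-d}$. By the remark after \eqref{lattice}, there are $\gtrsim Z_\Theta(\eps)$ such $a$. Consequently
\[
\eps^{-2d}Z_\Theta(\eps)\lesssim\|Y^2\|_2^2\le N^2\|Y\|_2^2\lesssim N^2\eps^{-d}.\qedhere
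\]
\end{proof}

\subsection{The topological bound}

We use a twisted version of the construction of almost flat bundles; compare \cite{CGM,CD}. Spreading the partition of unity over a region of diameter $1/\eta$ makes the curvature error quadratic in $\eta$.

\begin{prop}\label{bundle}
There is $\eta_0=\eta_0(d)>0$ with the following property. If $\delta_N(\Theta)<\eta\le\eta_0$, then $\rz^d/\zz^d$ carries a Hermitian bundle of rank $N$ with a unitary connection whose curvature satisfies $\|F-2\pi\ii\,\omega_\Theta\|_\infty\lesssim\eta^2$. The class $c=[\Tr e^{F/2\pi\ii}]$ lies in $\ev\zz^d$, and
\[
c_0=N,\qquad|(e^{-\omega_\Theta}\wedge c)_{2j}|\lesssim N\eta^{2j}.
\]
\end{prop}

Here $\ext\rz^d$ is identified with the constant differential forms, and so with the cohomology of the torus.

\begin{proof}
Let $R=\eta_0/\eta\ge1$, and let $\phi\ge0$ be a fixed smooth compactly supported function equal to $1$ on $[-1,1]^d$. For $t\in\rz^d$ the vector $(\phi((t-k)/R))_k\in\ell_2(\zz^d)$ has norm $\asymp R^{d/2}$, and its first derivatives have norm $\lesssim R^{d/2-1}$. Let $(\phi_k(t))_k$ be its normalization. The column $V(t)=(\phi_k(t)u_k^*)_k$ is an isometry with $\|\dd V\|\lesssim1/R$. Put
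\[
P(t)=\Phi(V(t)V(t)^*)=\big(\phi_k(t)\phi_l(t)\,\Phi(u_k^*u_l)\big)_{k,l},
\]
an operator on $\ell_2(\zz^d)\otimes\cz^N$. Then $\|\dd P\|\lesssim1/R$. By \eqref{close}, the $(k,l)$ entry of $\rho(P)-\pi(VV^*)$ has norm $\lesssim\eta_0\phi_k\phi_l$. As $\sum\phi_k^2=1$, the whole matrix has norm $\lesssim\eta_0$. For small $\eta_0$ the spectrum of $P$ is thus within $1/10$ of $\{0,1\}$. The spectral projection $Q(t)$ of $P(t)$ for $(1/2,\infty)$ is smooth, and the Riesz formula gives $\|\dd Q\|\lesssim1/R$. For $W=\Phi(V(0))$, \eqref{close} also gives $\|\rho(W)-\pi(V(0))\|\lesssim\eta_0$. So $W^*W$ is close to $1$ and $WW^*$ is close to $P(0)$. Hence $Q(0)$, and with it every $Q(t)$, has rank $N$.

For $m\in\zz^d$ let $S_m$ be the unitary on $\ell_2(\zz^d)$ that sends the $k$-th basis vector to $e^{\pi\ii\ip m{\Theta k}}$ times the $(k+m)$-th. The commutation relations give
\[
P(t+m)=S_mP(t)S_m^*,\qquad S_mS_{m'}=e^{\pi\ii\ip m{\Theta m'}}S_{m+m'} .
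\]
Therefore $(t,\xi)\mapsto(t+m,\,e^{-\pi\ii\ip m{\Theta t}}S_m\xi)$ is an action of $\zz^d$ on the range bundle of $Q$. It preserves the unitary connection $Q\circ(\dd+\pi\ii\ip t{\Theta\,\dd t})$. The bundle and the connection descend to the torus, with curvature
\[
F=2\pi\ii\,\omega_\Theta+F',\qquad F'=Q\,\dd Q\wedge\dd Q,\qquad\|F'\|\lesssim R^{-2}\lesssim\eta^2 .
\]
The class $c$ is the Chern character of the dual bundle. It is integral, since the Chern character maps the $K$-theory of a torus onto its integral cohomology. Finally $e^{-\omega_\Theta}\wedge c$ is the mean value of $\Tr e^{F'/2\pi\ii}$, which gives the estimate.
\end{proof}

\section{Lattices and pure spinors}\label{s:lat}

Fix $\Theta$ and $\eps$, and write $n=n_\Theta(\eps)$ and $\Xi=\Xi_{\Theta,\eps}$. Equip $\rz^d\oplus\rz^d$ with the bilinear form
\[
\beta((a,b),(a',b'))=\ip a{b'}+\ip{a'}b .
\]
On the points of $\Xi$ labelled by $(k,m)$ and $(k',m')$ it takes the value $\ip k{m'}+\ip{k'}m$. Thus $\Xi$ is even unimodular of signature $(d,d)$. A basis $(e_i,f_i)_{i\le d}$ is \emph{hyperbolic} if $\beta(e_i,e_j)=\beta(f_i,f_j)=0$ and $\beta(e_i,f_j)=\delta_{ij}$. Every even unimodular lattice of signature $(d,d)$ has such a basis \cite[Chapter V]{Se}.

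\subsection{A rational torus of the right size}

The first lemma is a form of classical reduction theory for $O(d,d;\zz)$. We include a proof.

\begin{lemma}\label{reduce}
The lattice $\Xi$ has a hyperbolic basis with $|e_i||f_i|\asymp1$.
\end{lemma}

\begin{proof}
Clearly $|e_i||f_i|\ge\beta(e_i,f_i)=1$. We prove the upper bound by induction on $d\ge0$, for every Euclidean space with a form $\beta=\ip{\mathsf J\,\cdot}{\cdot}$, where $\mathsf J$ is an orthogonal involution, and every even unimodular lattice $\Xi$ of signature $(d,d)$ spanning it. Such a lattice has covolume one.

If no nonzero vector is shorter than $1$, Minkowski's second theorem gives a basis of bounded length. There are finitely many possibilities for its integral $\beta$-Gram matrix. For each of them fix one integral change to a hyperbolic basis. The resulting basis is bounded.

Otherwise let $e$ be a shortest nonzero vector, with $\lambda=|e|<1$. It is primitive, and the integer $\beta(e,e)$ vanishes. The Euclidean complement $V'$ of $\{e,\mathsf Je\}$ is $\mathsf J$-invariant. The projection to $V'$ of $\{\xi\in\Xi:\beta(\xi,e)=0\}$ is even unimodular of signature $(d-1,d-1)$. Choose a basis $e_i',f_i'$ of it by induction, and lift it to vectors $e_i=e_i'+a_ie$ and $f_i=f_i'+b_ie$ of $\Xi$ with $|a_i|,|b_i|\le1/2$. Minimality of $e$ gives $|e_i'|,|f_i'|\ge\sqrt3\lambda/2$. Hence $|e_i||f_i|\lesssim1$, and also $|e_i'|,|f_i'|\lesssim1/\lambda$.

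The $\beta$-complement of the lifts in $\Xi$ is even unimodular of rank two and contains $e$. So it has a hyperbolic basis $e,f$. Write $f=\lambda^{-2}\mathsf Je+\xi+ce$ with $\xi\in V'$. Then $\beta(\xi,e_i')=-a_i$ and $\beta(\xi,f_i')=-b_i$, so that $\xi=-\sum(a_if_i'+b_ie_i')$ has length $\lesssim1/\lambda$. From $0=\beta(f,f)=2c+\beta(\xi,\xi)$ we get $|c|\lesssim\lambda^{-2}$. Thus $|f|\lesssim1/\lambda$.
\end{proof}

\begin{prop}\label{rational}
There are a rational matrix $\Theta_0$ with $\|\Theta_0-\Theta\|\lesssim\eps^2$ and a subgroup $\Lambda\subset\Lambda(\Theta_0)$ of index $g$, whose nonzero vectors have length $\gtrsim1/\eps$, such that $g\,r(\Theta_0)\asymp n$.
\end{prop}

\begin{proof}
Take the basis of Lemma \ref{reduce} and put $\lambda_i=|e_i|$. The real hyperbolic basis $(e_i/\lambda_i,\lambda_if_i)$ is bounded. Its $\beta$-dual basis is a permutation of it, so the coordinate functionals are bounded as well. Counting in these coordinates, we find
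\begin{equation}\label{count}
Z_\Theta(\eps)\asymp\prod_i\max(\lambda_i,\lambda_i^{-1}).
\end{equation}

Let $V_0=0\oplus\rz^d$. We use the orthogonal analogue of Arnold's lemma on coordinate Lagrangians: for every real hyperbolic basis, one of the spaces
\[
W_I=\operatorname{span}(e_i,\ i\in I;\ f_j,\ j\notin I)
\]
meets $V_0$ trivially. To see this, let $W=\operatorname{span}(e_i)$ and choose $I$ so that the $e_i$, $i\in I$, span a complement of $W\cap V_0$ in $W$. A vector of $W_I\cap V_0$ is $\beta$-orthogonal to both summands, hence to $W$. Its $f$-coordinates therefore vanish, and so does the vector.

Hyperbolic bases with a given bound form a compact set, so this transversality is uniform. Exchange $e_j$ and $f_j$ for $j\notin I$, and again put $\lambda_i=|e_i|$. Formula \eqref{count} is unaffected. Let $(k_i,m_i)$ be the label of $e_i$. The vectors $a_i=\eps k_i/\lambda_i$ now satisfy $|a_i|\le1$ and $|\det(a_i)|\gtrsim1$.

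Define $\Theta_0$ by $\Theta_0k_i=m_i$. It is rational, and skew symmetric because $\beta(e_i,e_j)=0$. Since $|(\Theta_0-\Theta)a_i|\le\eps^2$, we have $\|\Theta_0-\Theta\|\lesssim\eps^2$. As the $e_i$ are part of a basis of $\Xi$, the $k_i$ form a basis of $\Lambda(\Theta_0)$. Hence $r(\Theta_0)^2\asymp\eps^{-d}\prod\lambda_i$. Let $\Lambda$ be spanned by the vectors $\lceil1/\lambda_i\rceil k_i$. Each is a multiple of $a_i/\eps$ by a factor at least one, so the nonzero vectors of $\Lambda$ have length $\gtrsim1/\eps$. Finally $g=\prod\lceil1/\lambda_i\rceil$, and \eqref{count} gives
\[
g\,r(\Theta_0)\asymp\eps^{-d/2}\prod_i\lambda_i^{1/2}\max(1,\lambda_i^{-1})\asymp n.\qedhere
\]
\end{proof}

\subsection{Decomposing an integral class}

We keep the basis and notation of the last proof, and put $r=r(\Theta_0)$ and $s=re^{\omega_{\Theta_0}}$. Let $\sx_K$ be the set of finite sums, possibly empty, of vectors $r(\Theta')e^{\omega_{\Theta'}}$ with $\Theta'$ rational and $\|\Theta'-\Theta\|\le K\eps^2$. These vectors are pure spinors in the sense of \cite{Ch}. By Lemma \ref{normal}, $\sx_K$ contains every integral vector $Me^{\omega_{\Theta'}}$ with $M>0$ and $\|\Theta'-\Theta\|\le K\eps^2$.

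For $c\in\ext\rz^d$ put
\[
\nx c=\sum_p\eps^{-p}(e^{-\omega_\Theta}\wedge c)_p,\qquad\|c\|=|\nx c| .
\]
Then $|c_0|\le\|c\|$ and $\|s\|\asymp r$. To the vector $\xi=(\eps k,\eps^{-1}(m-\Theta k))$, with $k,m\in\rz^d$, associate the operator $\gamma(\xi)=i_k+m\wedge$ on $\ext\rz^d$, where $i_k$ is contraction. These operators satisfy $\gamma(\xi)\gamma(\xi')+\gamma(\xi')\gamma(\xi)=\beta(\xi,\xi')$, and they preserve $\ext\zz^d$ for $\xi\in\Xi$. From $i_k\omega_\Theta=-\Theta k$ we get $\nx\gamma(\xi)\nx^{-1}=i_{\eps k}+\eps^{-1}(m-\Theta k)\wedge$. The same identity for $\Theta_0$ shows that $\gamma(e_i)$ annihilates $s$. Thus
\begin{equation}\label{cliff}
\|\gamma(\xi)c\|\lesssim|\xi|\,\|c\|,\qquad\gamma(e_i)s=0 .
\end{equation}

\begin{lemma}\label{narrow}
There are $K_1$ and $C_1$, depending only on $d$, such that $js+z\in\sx_{K_1}$ for all $z\in\ev\zz^d$ and all integers $j$ with $jr\ge C_1(n+\|z\|)$.
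\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,d\}$ let $e_I$ and $f_I$ be the ordered products of the $\gamma(e_i)$ and of the $\gamma(f_i)$ over $i\in I$, and let $\lambda_I=\prod_I\lambda_i$. By the Clifford relations, the operator
\[
\gamma(e_1)\gamma(f_1)\cdots\gamma(e_d)\gamma(f_d)\,e_I
\]
sends $f_Is$ to $\pm s$ and annihilates $f_{I'}s$ for $I'\ne I$. So the $f_Is$ form a basis of $\ext\rz^d$. Apply these operators to $z$, and use \eqref{cliff} and the primitivity of $s$. This gives
\begin{equation}\label{coef}
z=\sum_{|I|\text{ even}}z_I\,f_Is,\qquad z_I\in\zz,\qquad r|z_I|\lesssim\lambda_I\|z\| .
\end{equation}

Fix a nonempty $I$ of even size and split it into consecutive pairs $I_1,\dots,I_\ell$. The operators $\zeta_a=f_{I_a}$ commute and have square zero. For a small $\kappa=\kappa(d)>0$ put
\[
Q_a=\lceil1/(\kappa\lambda_{I_a})\rceil,\qquad M_a=\lfloor\kappa\lambda_{I_a}Q_a\rfloor\ge1 .
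\]
We claim that for some $K_1=K_1(d)$,
\begin{equation}\label{pure}
\sigma=\prod_{a=1}^\ell(Q_a+p_a\zeta_a)\,s\in\sx_{K_1}\qquad\text{for all integers }|p_a|\le M_a .
\end{equation}
By \eqref{cliff} each $p_a\zeta_a/Q_a$ has norm $\lesssim\kappa$. For small $\kappa$ it follows that $\sigma_0>0$ and $\|\sigma\|\lesssim\sigma_0$. Conjugation by $Q_a+p_a\zeta_a$ preserves $\gamma(\rz^{2d})$. So $\sigma$, like $s$, is annihilated by an isotropic subspace of dimension $d$. Since $\sigma_0\neq0$, no nonzero vector of this subspace has $k=0$. It is therefore given by $m=\Theta'k$ with $\Theta'$ skew symmetric. Then all contractions annihilate $e^{-\omega_{\Theta'}}\wedge\sigma$, whence $\sigma=\sigma_0e^{\omega_{\Theta'}}$. In degree two, the bound $\|\sigma\|\lesssim\sigma_0$ reads $\|\Theta'-\Theta\|\lesssim\eps^2$. As $\sigma$ is integral, \eqref{pure} follows.

Next, we show by induction on $a$ that for every integer $|b|\le M_1\cdots M_a$ the operator
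\[
6^{a-1}Q_1\cdots Q_a+b\,\zeta_1\cdots\zeta_a
\]
is a sum of products $\prod_{a'\le a}(Q_{a'}+p_{a'}\zeta_{a'})$ with $|p_{a'}|\le M_{a'}$. The case $a=1$ is clear. For $a\ge2$ let $X=6^{a-2}Q_1\cdots Q_{a-1}$, $\zeta=\zeta_1\cdots\zeta_{a-1}$ and $M=M_1\cdots M_{a-1}$. If $|b'|\le M$ and $|p|\le M_a$, then
\[
(X+b'\zeta)(Q_a+p\zeta_a)+(X-b'\zeta)Q_a+X(Q_a-p\zeta_a)=3XQ_a+b'p\,\zeta\zeta_a
\]
is such a sum. Every $|b|\le MM_a$ has the form $b'\cdot1+M\cdot p$ with $b',p$ in these ranges. Adding two such identities completes the induction.

Put $R_I=6^{\ell-1}\prod Q_a$ and $M_I=\prod M_a$. We have shown that $R_Is+b\,f_Is\in\sx_{K_1}$ for $|b|\le M_I$. Consequently $R_I\lceil|z_I|/M_I\rceil s+z_If_Is\in\sx_{K_1}$. Now $R_I\lesssim\prod_i\lceil1/\lambda_i\rceil=g$ and $R_I/M_I\lesssim1/\lambda_I$. By \eqref{coef} and Proposition \ref{rational},
\[
r\Big(|z_\emptyset|+\sum_{I\ne\emptyset}R_I\big\lceil|z_I|/M_I\big\rceil\Big)\lesssim rg+\|z\|\lesssim n+\|z\| .
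\]
For large $C_1$, the vector $js+z$ is therefore the sum of the elements just found and a nonnegative integer multiple of $s$. We may assume that $s\in\sx_{K_1}$.
\end{proof}

\begin{prop}\label{decompose}
There are $K$ and $C$, depending only on $d$, such that $c-gs\in\sx_K$ whenever $c\in\ev\zz^d$ satisfies \eqref{adm} with $N\ge Cn$.
\end{prop}

\begin{proof}
Let $j=\lfloor N/(2\|s\|)\rfloor$ and $c'=c-js$. Since $\|c\|\lesssim N$, we have $c'_0\ge N/2$ and $\|c'\|\le C_0c'_0$ with $C_0=C_0(d)$.

Consider the affine space of even forms with constant term $1$. Let $y_1,\dots,y_\ell$ be quadratic monomials in disjoint variables. The average of $\exp(\sum\pm y_a)$ over the sign patterns with a prescribed product is $1\pm y_1\wedge\dots\wedge y_\ell$. So there is a finite family of skew symmetric matrices $X_a$, depending only on $d$, such that the convex hull of the $e^{\omega_{X_a}}$ is a neighborhood of $1$. Hence there is $\varrho>0$ such that the convex hull of the $e^{\omega_{X_a'}}$ contains the ball of radius $\varrho$ about $1$ whenever $\|X_a'-X_a\|\le\varrho$.

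For $R\ge1$ apply Proposition \ref{rational} to the matrices $\Theta+R\eps^2X_a$. We obtain rational matrices $\Theta_a'=\Theta+R\eps^2X_a'$ with $\|X_a'-X_a\|\lesssim1/R$. Fix $R=R(d)$ so large that these errors are at most $\varrho$ and $R\varrho\ge C_0$. By \eqref{doubling}, the vectors $s_a=r(\Theta_a')e^{\omega_{\Theta_a'}}$ satisfy $\|s_a\|\lesssim r(\Theta_a')\lesssim n$. They lie in $\sx_K$ for some $K=K(d)\ge K_1$.

The form $\nx e^{\omega_{\Theta_a'}}=e^{R\omega_{X_a'}}$ is obtained from $e^{\omega_{X_a'}}$ by multiplying degree $2p$ by $R^p$. The convex hull of these forms therefore contains the ball of radius $R\varrho$ about $1$, and in particular $\nx c'/c_0'$. So $c'=\sum t_as_a$ with real $t_a\ge0$. The vector $z=c'-\sum\lfloor t_a\rfloor s_a$ is integral, and $\|z\|\lesssim n$. We have
\[
c-gs=\sum_a\lfloor t_a\rfloor s_a+\big((j-g)s+z\big).
\]
If $C$ is large, then $jr\gtrsim N$, while $gr\lesssim n$. Lemma \ref{narrow} then applies to the last term.
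\end{proof}

\section{Application to the strong propinquity}\label{s:app}

\begin{proof}[Proof of Theorem \ref{least}]
Take $\Theta_0$ and $\Lambda$ from Proposition \ref{rational}, and apply Proposition \ref{model} with $J=0$ and a constant multiple of $\eps$. This gives a $C\eps$-approximation of size $\asymp n_\Theta(\eps)$ with a symmetric Markov semigroup. Replacing $\eps$ by $\eps/C$ and using \eqref{doubling} proves the upper bound.

Conversely, let $\delta_N(\Theta)\le\eps$. If $40\sqrt d\,\eps\le1$, then Proposition \ref{capacity} at the scale $40\sqrt d\,\eps$ and \eqref{doubling} give $N\gtrsim n_\Theta(\eps)$. Otherwise $n_\Theta(\eps)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Part (i) follows from Propositions \ref{capacity} and \ref{bundle}, with $\eta=\eps/C$. For (ii), take the parts of degree zero in Proposition \ref{decompose}. We get $N=g\,r(\Theta_0)+\sum_{j=1}^Jr(\Theta_j)$ with $\|\Theta_j-\Theta\|\lesssim\eps^2$. Proposition \ref{model}, applied with a constant multiple of $\eps$, finishes the proof.
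\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
(a) For $\eps\le1$ we have $1\le Z_\Theta(\eps)\lesssim\eps^{-d}$ and $Z_0(\eps)\asymp\eps^{-d}$. The lower bounds follow from Theorem \ref{least}. For the upper bound let $\eps=C'N^{-1/d}$ with $C'$ large, and suppose first that $\eps\le1$. Starting with $c_0=N$, choose integral $c_2,c_4,\dots$ in turn so that all coefficients of $e^{-\omega_\Theta}\wedge c$ in positive degree have modulus at most $1/2$. As $N\eps^{2j}\ge N\eps^d=(C')^d$, the size $N$ is $\eps$-admissible, and $N\ge Cn_\Theta(\eps)$. So Theorem \ref{all} applies. For the boundedly many remaining $N$, use Proposition \ref{model} at a scale $\asymp1$, with $\Lambda=\zz^d$ and all $\Theta_j$ integral.

(b) Let $R=2^j$, and let $f$ be the product of the $d$ Fej\'er kernels of order $R$ on $\rz^d/\zz^d$, normalized by $f(0)=1$. Then $f\ge0$, and $f\gtrsim1$ within distance $1/(4R)$ of $\zz^d$. Its Fourier coefficients lie in $[0,R^{-d}]$ and are supported in $|l|\lesssim R$. Hence $Z_\Theta(1/R)\lesssim\sum_{|k|\le R}f(\Theta k)$. Let the $\theta_{ij}$, $i<j$, be independent and uniform in $[0,1]$. The mean of $e^{2\pi\ii\ip l{\Theta k}}$ vanishes unless $k$ and $l$ are linearly dependent. Counting such pairs by their primitive direction $k'$, we find
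\[
\mathbb E\,Z_\Theta(1/R)\lesssim R^{-d}\Big(R^d+\sum_{0<|k'|\le R}\frac{R^2}{|k'|^2}\Big)\lesssim j .
\]
By Borel--Cantelli, almost surely $Z_\Theta(2^{-j})\le j^4$ for large $j$. Now use \eqref{doubling} and Theorem \ref{least}.

(c) For $p\in\zz$ put $g=\gcd(p,N)$ and $q=N/g$, and let $\Theta_0$ have entry $p/N$. Then $\Lambda(\Theta_0)=q\zz^2$ and $r(\Theta_0)=q$. The lattice spanned by $(1,\lfloor\sqrt g\rfloor)$ and $(0,g)$ has index $g$ in $\zz^2$, and its nonzero vectors have length at least $\sqrt g/3$. Let $\Lambda$ be $q$ times this lattice. Proposition \ref{model} gives $\delta_N(\Theta)^2\lesssim|\theta-p/N|+g/N^2$.

Conversely let $\eps=2C\delta_N(\Theta)$. We may assume $\eps\le1$, since the minimum in (c) is at most $2$. Theorem \ref{all}(i) provides $p$ with $|\theta-p/N|\le\eps^2$. By \eqref{doubling} it also gives $N\gtrsim n_{\Theta_0}(\eps)$. Counting the points of $q\zz^2$ shows that $n_{\Theta_0}(\eps)\gtrsim1/(q\eps^2)$. Thus $g/N^2=1/(qN)\lesssim\eps^2$ as well.
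\end{proof}

It is natural to ask whether the two conditions in Theorem \ref{all}(i) are already sufficient. We close by showing that they are not. The argument is the one by which Braam and van Baal \cite{BvB} exclude instantons of charge one on the four-torus.

\begin{prop}\label{window}
For $d=4$ there is a sequence of triples $(\Theta,N,\eps)$ such that $N$ is $\eps$-admissible and $N\gtrsim n_\Theta(\eps)$, but $\delta_N(\Theta)/\eps\to\infty$.
\end{prop}

\begin{proof}
Identify forms of degree four with numbers by means of $\mathrm{vol}=x_1\wedge\dots\wedge x_4$, so that $\Pf(b)=b\wedge b/2$. For a large integer $\ell$ put $M=\ell^7$ and
\[
b=M(x_1\wedge x_2+x_3\wedge x_4)+b',
\]
where the six coefficients of the two-form $b'$ are $\ell,\ell^2,\dots,\ell^6$. Then $|b\wedge y|\to\infty$ as $\ell\to\infty$ for each fixed nonzero integral two-form $y$. Put
\[
N=\Pf(b)+1=M^2(1+o(1)),\qquad\omega_\Theta=b/N,\qquad\eps=N^{-1/2}.
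\]
For $c=N+(b+y)+j\,\mathrm{vol}$ we compute
\begin{equation}\label{four}
e^{-\omega_\Theta}\wedge c=N+y+\Big(j-1+\frac{1-b\wedge y}N\Big)\mathrm{vol}.
\end{equation}
The choice $y=0$, $j=1$ shows that $N$ is $\eps$-admissible. Since $\|\Theta\|\lesssim\eps$ and $\|\Theta^{-1}\|\lesssim1/\eps$, only boundedly many $m$ occur in $Z_\Theta(\eps)$, each with boundedly many $k$. Hence $n_\Theta(\eps)\lesssim N$.

Suppose that $\delta_N(\Theta)<K\eps$ for a fixed $K$ and arbitrarily large $\ell$. Let $\mathcal E$ be the bundle of Proposition \ref{bundle}, and write its class $c$ as above. Then $|y|\lesssim K^2$, and the last coefficient in \eqref{four} is $O(K^4/N)$. For large $\ell$ this forces first $j=1$, then $|b\wedge y|\lesssim1+K^4$, and finally $y=0$.

Consider the Dirac operators of the flat torus coupled to $\mathcal E$ and to an arbitrary flat Hermitian line bundle. The curvature is $F=2\pi\ii M^{-1}(x_1\wedge x_2+x_3\wedge x_4)+o(1/M)$. In particular $\|\nabla\xi\|^2\ge|\ip{F_{12}\xi}\xi|\gtrsim M^{-1}\|\xi\|^2$ for every section $\xi$. On negative spinors, the curvature term in the Weitzenb\"ock formula involves only the anti-self-dual part of $F$, which is $o(1/M)$. So there are no negative harmonic spinors, and the positive ones form a vector bundle $\hat{\mathcal E}$ over the dual torus.

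By the index theorem for families \cite{AS}, $\operatorname{ch}\hat{\mathcal E}$ is the fiber integral of $\operatorname{ch}\mathcal E\cdot\operatorname{ch}\mathcal P$, where $\mathcal P$ is the Poincar\'e line bundle; see \cite{BvB}. Up to signs, this operation replaces each monomial by the complementary one. Hence $\hat{\mathcal E}$ has rank one, $c_1(\hat{\mathcal E})^2/2=\pm\Pf(b)$ and $\operatorname{ch}_2(\hat{\mathcal E})=\pm N$. A line bundle satisfies $\operatorname{ch}_2=c_1^2/2$, which contradicts $N=\Pf(b)+1$.
\end{proof}

\end{document}
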